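\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sL}{\mathfrak{L}}
\newcommand{\tX}{\tilde X}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

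\title{Limits of extremal clusters in stationary marked point processes:
necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basrak, Molchanov and Planini\'c proved that the clusters of high scores of a
stationary marked point process converge to a Poisson process determined by
the tail configuration, provided that blocks of a suitable size satisfy an
anticlustering condition and are asymptotically independent.

We show that this convergence holds if and only if the two halves of the
observation window are asymptotically independent and the largest score has
the Fr\'echet limit predicted by the tail configuration. In particular, the
block size plays no role. The tail configuration may have infinitely many
large scores; if it has finitely many, anticlustering is necessary. We also
determine all limits that can occur without any assumption on dependence. They
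are exactly the stationary self-similar processes of clusters whose intensity
is dominated by that of the Poisson limit, and each of them arises from a
factor of a Poisson process with the prescribed tail configuration.

As an application, we remove the stabilization and Poisson hypotheses from the
limit theorem for moving maxima on random networks.

\smallskip\noindent
\textbf{Keywords:} anticlustering; extremal index; marked point process;
Poisson convergence; self-similarity; tail configuration

\noindent
\textbf{MSC 2020:} Primary 60G70; Secondary 60G55; 60G18; 60D05
\end{abstract}

\section{Introduction}

High values in a spatial random structure tend to occur in clumps, and distant
clumps tend to be independent. Basrak, Molchanov and Planini\'c \cite{BMP}
turned this heuristic of Aldous \cite{aldous} into a theorem for stationary
point processes marked by scores. The neighbourhood of a high score is
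described by a tail configuration, the spatial counterpart of the tail process
of \cite{BS}. The window is cut into blocks, and under two conditions on these
blocks their rescaled contents converge to a Poisson process of clusters. We
ask when exactly this conclusion holds, and what replaces it when it fails.

Conditions of the same two kinds, anticlustering and mixing of blocks, have
been standard since Davis and Hsing \cite{DH}; see \cite{BP21,KS} for time
series and lattice fields. The recent extensions \cite{FO,Cor} and the
quantitative results of Chenavier and Otto \cite{CO} also give sufficient
conditions. Some restriction is needed: the extremal index can be smaller than
the candidate $\vartheta$ computed from the tail process, see Smith
\cite{smith} and Bai, Kulik and Wang \cite{BKW}, although it is never larger
\cite[Lemma~7.5.4]{KS}. Under mixing, R{\o}nn-Nielsen and Stehr \cite{RS}
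characterize the extremal index of a lattice field by a local condition. Mori
\cite{mori} and Hsing \cite{hsing} describe the limits of the process of times
and values of a mixing sequence; these do not record the geometry of clusters
or refer to a given tail process. For stationary self-similar limits of maxima
see \cite{OTV}, and for processes with a given tail process see
\cite{janssen,DHS}.

Our first result, Theorem~\ref{thm:main}, gives necessary and sufficient
conditions for the conclusion of \cite{BMP}. One of them says that the limit
law for the maximum, which is the simplest corollary of that conclusion,
implies all of it as soon as the two sides of a single hyperplane are
asymptotically independent. Another is local and involves only one threshold.
Neither mentions blocks. Our second result, Theorem~\ref{thm:class}, makes no
assumption on dependence and lists all possible limits for a given tail
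configuration. The results are qualitative; we do not obtain rates.

The main tool is a point process in which each score is marked by its own
rescaled surroundings. For lattice fields, its mean is considered in
\cite[Section~2]{plan}. This process is always tight, and its limits split into
clusters by an argument in the spirit of concentration compactness, cf.\
\cite{MV}. We also use the classical subdivision argument of extreme value
theory \cite{LLR} and Matheron's dead leaves model \cite{matheron}.

Section~\ref{sec:def} recalls the setting. Section~\ref{sec:main} states the
results and discusses their assumptions. Section~\ref{sec:ex} treats moving
maxima and gives counterexamples. The two theorems are proved in
Sections~\ref{sec:proof} and~\ref{sec:real}. The following example shows what
has to be ruled out.

\begin{example}\label{ex:echo}
Give the points $t$ of a Poisson process of rate $1/2$ in $\R^d$ independent
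$\mathrm{Pareto}(\alpha)$ scores $\zeta_t$. Repeat each score at
$t+\zeta_t^{\gamma}V_t$, where the $V_t$ are independent and uniform on the
unit ball and $0<\gamma<\alpha/d$. The repetition of a high score leaves every
bounded neighbourhood. So, without rescaling of positions, the tail
configuration is a single point and $\vartheta=1$. The repetition nevertheless
stays close on the scale of the window, and the extremal index is $1/2$. Small
blocks are anticlustered but dependent, while large blocks are asymptotically
independent but not anticlustered. In the limit described below, the clusters
form a Poisson process in which every atom is doubled.
\end{example}

\section{Marked point processes and the tail configuration}\label{sec:def}

\subsection{Basic definitions}

A point $(t,s)\in\R^d\times(0,\infty)$ has position $t$ and score $s$. Let
$B_u(x)$ be the open ball of radius $u$ about $x$, and $B_u=B_u(0)$. Let $\sN$
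be the Polish space of counting measures that are finite on all the sets
$B_u\times(1/u,\infty)$, with the corresponding vague topology. Let
$\sN_{01}\subset\sN$ consist of those that are finite on all the sets
$\R^d\times(1/u,\infty)$, with the stronger vague topology given by these sets.
For all spaces of counting measures below, vague convergence means that the
atoms in each such set can be numbered so as to converge, provided that the
limit does not charge its boundary \cite{BP19}.

A measure $\mu$ is \emph{simple} if no two of its atoms have the same position;
then $\mu(t)$ is the score at $t$. We write $M(\mu)$ for the supremum of the
scores and $\mu_B$ for the restriction to positions in $B$. If $\mu\in\sN_{01}$
is nonzero, $A(\mu)$ is the lexicographically first position at which $M(\mu)$
is attained. The maps
\[
\varphi_z(t,s)=(t-z,s),\qquad T_{v,u}(t,s)=(t/v,s/u),\qquad
S_y(t,s)=(y^\beta t,ys)
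\]
act on measures atom by atom; the index $\beta$ is fixed below.

A \emph{cluster} is a class $[\mu]=\{\varphi_z\mu:z\in\R^d\}$, where
$\mu\in\sN_{01}$ is simple and nonzero. The space $\sC$ of clusters is separable
and metrizable, and $[\mu_n]\to[\mu]$ if and only if
$\varphi_{z_n}\mu_n\to\mu$ in $\sN_{01}$ for some $z_n$
\cite[Lemma~4.1]{BMP}. Point processes on $\R^d\times\sC$ are required to be
finite on the sets $B_u\times\{M>1/u\}$. They may have several atoms at one
position.

\subsection{Tail configuration}

Throughout, $X$ is a simple stationary marked point process of unit intensity,
$\tX$ is its Palm version and $\xi=\tX(0)$. We assume that $X$ has a \emph{tail
configuration} $Y$ with respect to a function $r$ that is regularly varying
with index $\beta$. This means that $Y$ is simple, $Y(0)>1$, and the law of
$T_{r(u),u}\tX$ given $\xi>u$ converges weakly on $\sN$ to that of $Y$ as
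$u\to\infty$.

By \cite[Propositions~3.3 and~3.4]{BMP}, the tail of $\xi$ is regularly varying
with an index $-\alpha<0$, and $Y=S_\eta\Theta$, where $\Theta(0)=1$ and $\eta$
is $\mathrm{Pareto}(\alpha)$ and independent of $\Theta$. Choose $a_\tau$ with
$\tau^d\pr(\xi>a_\tau)\to1$, and put $T_\tau=T_{r(a_\tau),a_\tau}$. Then
$a_{c\tau}/a_\tau\to c^{d/\alpha}$ for $c>0$, and
\begin{equation}\label{eq:Lambda}
\Lambda_\tau:=\tau^d\,\pr\big((\xi/a_\tau,T_\tau\tX)\in\cdot\,\big)
\longrightarrow
\Lambda:=\int_0^\infty\pr\big((y,S_y\Theta)\in\cdot\,\big)\,
\alpha y^{-\alpha-1}\dx y
\end{equation}
weakly on $(\eps,\infty)\times\sN$ for every $\eps>0$. Conversely,
\eqref{eq:Lambda} implies that $Y$ is the tail configuration: given $u$, take
$\tau=\pr(\xi>u)^{-1/d}$, so that $a_\tau\sim u$. The first coordinate in
\eqref{eq:Lambda} is $\mu(0)$, and we sometimes omit it.

Exceedance-stationarity of $Y$ \cite[Theorem~3.5]{BMP}, after applying $S_\eps$
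and letting $\eps\downarrow0$, is the mass transport identity
\begin{equation}\label{eq:mtp}
\int\sum_{(t,s)\in\mu}g(t,\mu)\,\Lambda(\dx\mu)
=\int\sum_{(t,s)\in\mu}g(-t,\varphi_t\mu)\,\Lambda(\dx\mu),\qquad g\ge0 .
\end{equation}
We do not assume that $Y\in\sN_{01}$. Define the \emph{cluster measure} on
$\sC$ and the \emph{candidate extremal index} by
\[
\nu=\Lambda\big(\mu\in\sN_{01},\ A(\mu)=0,\ [\mu]\in\cdot\,\big),\qquad
\vartheta=\pr\big(\Theta\in\sN_{01},\ A(\Theta)=0\big).
\]
Then $\nu(M>y)=\vartheta y^{-\alpha}$. If $\vartheta>0$, then
$\nu=\vartheta\int_0^\infty\pr([S_yQ]\in\cdot\,)\alpha y^{-\alpha-1}\dx y$,
where $Q$ is $\Theta$ conditioned on the event that defines $\vartheta$.

\section{Limits of extremal clusters}\label{sec:main}

\subsection{Extremal blocks}

Except in Proposition~\ref{prop:crit} we assume, as does \cite{BMP}, that
\begin{equation}\label{eq:scale}
h_\tau:=r(a_\tau)/\tau\to0 .
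\end{equation}
A family $(b_\tau)$ is \emph{admissible} if $r(a_\tau)=o(b_\tau)$ and
$b_\tau=o(\tau)$. For $\bi\in\{1,\dots,\lfloor\tau/b_\tau\rfloor\}^d$ let
$X_{\tau,\bi}$ be the restriction of $X$ to the block
$b_\tau(\bi+[-1,0]^d)$. Omitting empty blocks, put
\[
N_\tau=\sum_{\bi}\delta_{(\bi b_\tau/\tau,\ [T_\tau X_{\tau,\bi}])} .
\]
Let $N$ be the Poisson process on $\R^d\times\sC$ with intensity
$\Leb\otimes\nu$. Limits of $N_\tau$ are always understood to be restricted to
$[0,1]^d\times\sC$.

The main theorem of \cite{BMP} states that $Y\in\sN_{01}$ a.s.\ and
$N_\tau\dto N$ if an admissible family satisfies the following two conditions.
\begin{enumerate}
\item[(AC)] For all $\eps,\delta,c>0$,
\[
\lim_{u\to\infty}\limsup_{\tau\to\infty}
\pr\big(M(\tX_{B_{cb_\tau}\setminus B_{ur(\eps a_\tau)}})>\delta a_\tau
\mid\xi>\eps a_\tau\big)=0 .
\]
\item[(AI)] For some $l_\tau=o(b_\tau)$, the blocks $\hat X_{\tau,\bi}$ with a
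margin of width $l_\tau$ removed satisfy
\[
\ex\prod_{\bi}e^{-f_{\tau,\bi}(T_\tau\hat X_{\tau,\bi})}
-\prod_{\bi}\ex\,e^{-f_{\tau,\bi}(T_\tau\hat X_{\tau,\bi})}\to0
\]
for all measurable shift-invariant $f_{\tau,\bi}\ge0$ that vanish at the null
measure and depend only on the scores above a common level $\delta>0$.
\end{enumerate}

\subsection{Clusters without blocks}

Mark each point of $X$ by the rescaled configuration seen from it:
\[
\Xi_\tau=\sum_{(t,s)\in X}\delta_{(t/\tau,\ s/a_\tau,\ T_\tau\varphi_tX)} .
\]
This is a point process on $\R^d\times(0,\infty)\times\sN$, and we use the
vague topology given by the sets $B_u\times(1/u,\infty)\times\sN$. We call
$t/\tau$ the \emph{macroscopic position} of the point and
$T_\tau\varphi_tX$ its \emph{view}. By the refined Campbell theorem,
\begin{equation}\label{eq:campbell}
\ex\,\Xi_\tau=\Leb\otimes\Lambda_\tau\to\Leb\otimes\Lambda .
\end{equation}

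A counting measure $\pi$ on $\R^d\times\sC$ is \emph{unfolded} by viewing each
cluster from each of its points:
\[
\sR\pi=\sum_{(x,[\mu])\in\pi}\ \sum_{(t,s)\in\mu}\delta_{(x,s,\varphi_t\mu)} .
\]
One recovers $\pi$ by keeping the atoms whose third coordinate $\mu$ has
$A(\mu)=0$. Measures on $\sC$ are unfolded in the same way, with an integral in
place of the first sum. Taking $g(t,\mu)=F(\mu)\one\{\mu\in\sN_{01},A(\mu)=t\}$
in \eqref{eq:mtp} gives
\begin{equation}\label{eq:unfold}
\sR\nu=\Lambda(\,\cdot\,;\ \mu\in\sN_{01}).
\end{equation}
Finally, let $D_c(x,C)=(cx,S_{c^{d/\alpha}}C)$. A point process $\Pi$ on
$\R^d\times\sC$ is \emph{self-similar} if $D_c\Pi$ has the law of $\Pi$ for all
$c>0$. The process $N$ is stationary and self-similar.

\subsection{Main results}

Write $M_\tau=M(X_{[0,\tau]^d})$. Assumptions~\ref{hyp:H} and~\ref{hyp:L} are
stated in the next subsection.

\begin{theorem}\label{thm:main}
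Let $X$ have a tail configuration and let \eqref{eq:scale} hold. The following
statements are equivalent.
\begin{enumerate}[(a)]
\item $N_\tau\dto N$ for some admissible family $(b_\tau)$.
\item $N_\tau\dto N$ for every admissible family $(b_\tau)$.
\item $\Xi_\tau\dto\sR N$.
\item Assumption~\ref{hyp:H} holds for $j=1$, and
\begin{equation}\label{eq:F}
\pr(M_\tau\le ya_\tau)\to\exp(-\vartheta y^{-\alpha})\quad\text{for all }y>0 .
\end{equation}
\item Assumption~\ref{hyp:H} holds for $j=1,\dots,d$, and
Assumption~\ref{hyp:L} holds.
\end{enumerate}
If $Y\in\sN_{01}$ a.s., they are also equivalent to the following.
\begin{enumerate}
\item[(f)] Assumption~\ref{hyp:H} holds for $j=1,\dots,d$, and {\rm(AC)} holds
for every admissible family.
\end{enumerate}
\end{theorem}

The second theorem describes everything else that can happen.

\begin{theorem}\label{thm:class}
Let $X$ have a tail configuration, let \eqref{eq:scale} hold, and fix an
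admissible family $(b_\tau)$.
\begin{enumerate}[(i)]
\item Every sequence $\tau_n\to\infty$ has a subsequence along which
$\Xi_\tau\dto\sR\Pi$, where $\Pi$ is stationary and
$\ex\Pi\le\Leb\otimes\nu$. If $N_\tau$ converges in distribution as
$\tau\to\infty$, then $N_\tau\dto\Pi$ and $\Xi_\tau\dto\sR\Pi$ for such a $\Pi$
that is also self-similar.
\item Conversely, let $\Pi$ be any stationary self-similar point process on
$\R^d\times\sC$ with $\ex\Pi\le\Leb\otimes\nu$. There is a stationary marked
point process $X'$ with the same intensity, score distribution, scaling
function and tail configuration as $X$, for which $N_\tau\dto\Pi$ and
$\Xi_\tau\dto\sR\Pi$. It can be chosen as a shift-equivariant function of an
independently marked Poisson process, and so it is mixing.
\end{enumerate}
\end{theorem}

\subsection{Assumptions of Theorem~\ref{thm:main}}

Let $\sF$ be the class of bounded continuous functions $f(x,s,\mu)\ge0$ that
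are Lipschitz in $x$, uniformly in $(s,\mu)$, and have the following property
for some $u>0$: $f$ vanishes unless $(x,s)\in B_u\times(1/u,\infty)$, and it
depends on $\mu$ only through its restriction to $B_u\times(1/u,\infty)$.

\begin{hypothesis}[on the two halves in direction $j$]\label{hyp:H}
If $f\in\sF$ vanishes for $x$ outside $\{x\in(0,1)^d:x_j<1/2\}$ and $g\in\sF$
vanishes for $x$ outside $\{x\in(0,1)^d:x_j>1/2\}$, then
\[
\Cov\big(e^{-\Xi_\tau(f)},e^{-\Xi_\tau(g)}\big)\to0 .
\]
\end{hypothesis}

\begin{hypothesis}[on nearby exceedances]\label{hyp:L}
With $K_\tau(c)=\tX(B_{c\tau}\times(a_\tau,\infty))$,
\[
\lim_{c\downarrow0}\liminf_{\tau\to\infty}
\ex\big[1/K_\tau(c)\mid\xi>a_\tau\big]\ge\vartheta .
\]
\end{hypothesis}

The first assumption concerns two regions instead of a growing number of
blocks, and continuous test functions instead of measurable ones. The second
says that a ball that is small compared with the window contains no more
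exceedances than the tail configuration predicts. The next result, proved in
Section~\ref{sec:proof}, shows what remains of the theorem of \cite{BMP} if
(AC) is dropped.

\begin{proposition}\label{prop:AI}
If {\rm(AI)} holds for one admissible family, then Assumption~\ref{hyp:H} holds
for all $j$. If Assumption~\ref{hyp:H} holds for all $j$, then for every
subsequential limit $\Pi$ in Theorem~\ref{thm:class}(i) the pairs
$(x,\Pi(\{x\}\times\cdot\,))$ with nonzero second component form a Poisson
process.
\end{proposition}

In particular, suppose that (AI) holds for some admissible family. By
Theorem~\ref{thm:main} and the theorem of \cite{BMP}, this family satisfies
(AC) \emph{if and only if} $Y\in\sN_{01}$ a.s.\ and \eqref{eq:F} holds.

It remains to discuss \eqref{eq:scale}. It excludes only the regime in which
the tail configuration already lives on the scale of the window, and there no
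assumption on dependence is needed.

\begin{proposition}\label{prop:crit}
Let $X$ have a tail configuration. Then $\limsup h_\tau<\infty$. Along any
sequence with $h_\tau\to h>0$, the process $T_\tau X$ converges in distribution
in $\sN$ to a limit determined by $h$ and $\Lambda$.
\end{proposition}
\begin{proof}
Let $f\ge0$ be nonzero, bounded, continuous and supported in some
$B_u\times(1/u,\infty)$. Put $\psi(v)=(1-e^{-v})/v$ and $\psi(0)=1$. By the
refined Campbell theorem,
\[
1-\ex\,e^{-(T_\tau X)(f)}
=h_\tau^d\iint f(t,s)\,\psi\big((\varphi_{-t}\mu)(f)\big)\,
\dx t\,\Lambda_\tau(\dx s,\dx\mu).
\]
By \eqref{eq:Lambda}, the double integral converges to the same integral with
respect to $\Lambda$, which is positive. The left side is at most $1$, so
$h_\tau$ is eventually bounded. If $h_\tau\to h$, the Laplace functionals
converge, and $T_\tau X$ is tight because its intensity converges.
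\end{proof}

\section{Examples: moving maxima and the role of the assumptions}\label{sec:ex}

\subsection{Moving maxima without stabilization}

Let $P$ be a stationary ergodic simple point process on $\R^d$ of unit
intensity. Assign to each $t\in P$, measurably and shift-equivariantly, a
finite set $\Phi(t)\subset P$ containing $t$. Assume that its Palm version
satisfies $\ex|\tilde\Phi(0)|<\infty$. Let $w\ge0$ be bounded and measurable
with $w(0)=1$. Let $\zeta_x$, $x\in P$, be i.i.d.\ positive marks, independent
of $P$, whose tail is regularly varying with index $-\alpha$. The score at
$t\in P$ is
\[
X(t)=\max_{x\in\Phi(t)}w(x-t)\zeta_x .
\]
Put $W_x=\{(t-x,w(x-t)):t\in P,\ x\in\Phi(t),\ w(x-t)>0\}$, and let $W$ have
the Palm distribution of $W_0$. By point-stationarity of the Palm version, $W$
is a.s.\ finite and
\[
\kappa:=\ex\sum_{(t,s)\in W}s^\alpha
=\ex\sum_{x\in\tilde\Phi(0)}w(x)^\alpha\in[1,\infty).
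\]
In \cite[Section~5.2]{BMP}, the convergence below is proved for Poisson $P$ and
neighbourhoods that admit a radius of stabilization. Neither restriction is
needed.

\begin{proposition}
The process $X$ has a tail configuration for $r\equiv1$, and all statements of
Theorem~\ref{thm:main} hold, with
\[
\nu=\kappa^{-1}\int_0^\infty\pr([S_zW]\in\cdot\,)\,\alpha z^{-\alpha-1}\dx z,
\qquad\vartheta=\kappa^{-1}\ex M(W)^\alpha .
\]
\end{proposition}
\begin{proof}
For now, define $\nu$ and $N$ by this formula, and choose $a_\tau$ with
$\tau^d\pr(\zeta>a_\tau)\to1/\kappa$. Given $P$, the process
$\sum_{x\in P}\delta_{(x/\tau,\zeta_x/a_\tau,W_x)}$ is a sum of independent,
uniformly negligible terms. By the ergodic theorem, its conditional intensity
converges in probability to
$\kappa^{-1}\Leb\otimes\alpha z^{-\alpha-1}\dx z\otimes\pr(W\in\cdot\,)$. By
Grigelionis' theorem \cite[Corollary~4.25]{kal17}, it converges to the Poisson
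process with this intensity.

Fix $K,\eps>0$. The expected number of pairs $t\in\tau[-K,K]^d$,
$x\in\Phi(t)$ with $|x-t|>\tau$ and $\zeta_x>\eps a_\tau$ is
$O(\ex|\tilde\Phi(0)\setminus B_\tau|)=o(1)$. So, with probability tending to
one, every score above $\eps a_\tau\sup w$ in $\tau[-K,K]^d$ comes from a mark
$\zeta_x>\eps a_\tau$ with $x\in\tau[-K-1,K+1]^d$. In the limit there are
finitely many such $x$, their macroscopic positions are distinct, and their
$W_x$ converge in $\sN_{01}$. Above that level and in that cube, $X$ is
therefore the disjoint union of the configurations
$\varphi_{-x}S_{\zeta_x}W_x$. Hence $\Xi_\tau\dto\sR N$.

By the union bound and dominated convergence,
\[
\limsup_{\tau\to\infty}\tau^d\pr(\xi>\eps a_\tau)
\le\kappa^{-1}\eps^{-\alpha}\,\ex\sum_{x\in\tilde\Phi(0)}w(x)^\alpha
=\eps^{-\alpha}=(\sR\nu)(s>\eps).
\]
With Fatou's lemma, this shows that the number of atoms of $\Xi_\tau$ above
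$\eps$ in a box converges in mean as well as in distribution. It is thus
uniformly integrable, and $\ex\Xi_\tau\to\Leb\otimes\sR\nu$. This is
\eqref{eq:Lambda} with $\Lambda=\sR\nu$. So the tail configuration exists, lies
in $\sN_{01}$ and has cluster measure $\nu$, and (c) holds.
\end{proof}

\subsection{Counterexamples}

In the first example, $Y$ is any tail configuration with $\vartheta>0$, and the
processes are supplied by Theorem~\ref{thm:class}(ii).

\begin{example}[no part of (d) is redundant]
\begin{enumerate}[(i)]
\item For $\theta\in[0,\vartheta)$, let $\Pi$ be Poisson with intensity
$(\theta/\vartheta)\Leb\otimes\nu$. Assumption~\ref{hyp:H} holds for all $j$,
but the extremal index is $\theta$. Thus the phenomenon found in \cite{BKW}
occurs for every tail configuration and every smaller index.
\item Suppose that $0<p=\pr([Q]\in E)<1$ for some set $E$. With probability $p$
build the Poisson process from the law of $[Q]$ given $E$, and otherwise from
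its law given the complement. This mixture has intensity $\Leb\otimes\nu$ and
is not Poisson, but \eqref{eq:F} holds. So Assumption~\ref{hyp:H} does not
follow from \eqref{eq:F}, even for factors of Poisson processes.
\item Let $d\ge2$. Take a Poisson process with intensity $\Leb\otimes\nu/2$,
and add to each atom $(x,C)$ the atom $(x+2M(C)^{\alpha/d}e_2,C)$, where $e_2$
is the second basis vector. Assumption~\ref{hyp:H} holds for $j=1$. Two twins
with $M>1$ never both lie in the unit cube, so \eqref{eq:F} holds for $y\ge1$.
The limit is not Poisson. Hence small $y$ are needed in (d).
\end{enumerate}
\end{example}

\begin{example}[neither (AC) nor (AI) is necessary in general]
Let $r\equiv1$.
\begin{enumerate}[(i)]
\item Superpose two independent Poisson processes of rate $1/2$. Give the first
i.i.d.\ Pareto scores, and give all points of the second one common Pareto
score. The second process is invisible in the limit, and $N_\tau\dto N$ with
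$\vartheta=1/2$. But $\pr(Y\in\sN_{01})=1/2$, so (AC) fails for every
admissible family.
\item Give a Poisson process of unit rate the scores $2\lceil\zeta_t\rceil+I$,
where the $\zeta_t$ are i.i.d.\ Pareto and $I\in\{0,1\}$ is one independent
fair coin. Conditioning on $I$ shows that $N_\tau\dto N$. Let $f_{\tau,\bi}$
count the scores $s>1$ for which $a_\tau s$ is even. With $\lambda=1-e^{-1}$,
the two terms in (AI) tend to $(1+e^{-\lambda})/2$ and $e^{-\lambda/2}$. So
(AI) fails for every admissible family.
\end{enumerate}
\end{example}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:class}(i)}
\label{sec:proof}

We first argue with deterministic configurations, and then use the following
form of the continuous mapping theorem.

\begin{lemma}\label{lem:cmt}
Let $F_n,G_n,G$ be measurable maps into metric spaces, let $F_n(X)\dto U$, and
let $\pr(X\in\sG_n)\to1$. Suppose that for almost every value $u$ of $U$, the
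conditions $n_k\to\infty$, $\omega_k\in\sG_{n_k}$ and $F_{n_k}(\omega_k)\to u$
imply $G_{n_k}(\omega_k)\to G(u)$. Then $G_n(X)\dto G(U)$.
\end{lemma}
\begin{proof}
For a closed set $E$, let $E_n$ be the closure of
$\bigcup_{m\ge n}F_m(\sG_m\cap G_m^{-1}E)$. Then
$\limsup_m\pr(G_m(X)\in E)\le\pr(U\in E_n)$. As $n\to\infty$, the right side
decreases to $\pr(U\in\bigcap_nE_n)\le\pr(G(U)\in E)$.
\end{proof}

In the next two lemmas, $\tau_n\to\infty$ and the $\omega_n$ are simple
configurations. We write $\Xi_n$ and $N_n$ for $\Xi_{\tau_n}$ and $N_{\tau_n}$
evaluated at $\omega_n$. Scores and distances refer to $T_{\tau_n}\omega_n$, so
a point at $t$ has macroscopic position $h_{\tau_n}t$.

\begin{lemma}\label{lem:groups}
Suppose that $\Xi_n\to\chi$ and that $\mu$ is simple for every atom
$(x,s,\mu)$ of $\chi$. Then $\chi=\sR\pi$ for some $\pi$.

Let $W$ be a bounded open box and $\eps>0$, such that $\chi$ does not charge
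the boundary of $W\times(\eps,\infty)\times\sN$. Along a further subsequence of
any subsequence, the points above $\eps$ with macroscopic position in $W$ split
into groups, one for each atom $(x,C)$ of $\pi$ in $W\times\{M>\eps\}$. Each
group has bounded diameter, its macroscopic position tends to $x$, and the
views from its points converge to representatives of $C$. The distances between
different groups tend to infinity.
\end{lemma}
\begin{proof}
For large $n$ there is a fixed number of such points $(t_n^i,s_n^i)$, and the
corresponding atoms of $\Xi_n$ converge to atoms $(x^i,s^i,\mu^i)$ of $\chi$.
Pass to a subsequence along which each difference $t_n^j-t_n^i$ either
converges, to $z^{ij}$ say, or tends to infinity. Convergence is an equivalence
relation, and its classes are the groups. If $i$ and $j$ are equivalent, then
$x^j=x^i$, $\mu^j=\varphi_{z^{ij}}\mu^i$ and $(z^{ij},s^j)\in\mu^i$. Different
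$j$ give different atoms of $\mu^i$, since $\mu^i$ is simple.

Conversely, an atom of $\mu^i$ above $\eps$ is a limit of points at a bounded
distance from $t_n^i$. By \eqref{eq:scale}, their macroscopic positions
eventually lie in $W$, so they belong to the group of $i$. Thus the group
accounts for exactly one atom $(x^i,s,\varphi_t\mu^i)$ of $\chi$ for each
$(t,s)\in\mu^i$ with $s>\eps$.

We may take $W$ arbitrarily large and $\eps$ arbitrarily small, so each $\mu^i$
lies in $\sN_{01}$. Let $\pi$ consist of the pairs $(x,[\mu])$, taken over the
atoms $(x,s,\mu)$ of $\chi$ with $A(\mu)=0$. Each group contains exactly one
such atom, which proves all the claims.
\end{proof}

Fix an admissible family. Consider the points of $X$ in $[0,\tau]^d$ with score
above $\eps a_\tau$ that lie outside all blocks or within distance
$ur(a_\tau)$ of the boundary of a block. Their expected number is
$O(r(a_\tau)/b_\tau+b_\tau/\tau)=o(1)$. So we can choose $\eps_\tau\to0$ and
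$u_\tau\to\infty$ such that the set $\sG_\tau$ of configurations with no such
point for $\eps=\eps_\tau$, $u=u_\tau$ satisfies $\pr(X\in\sG_\tau)\to1$.

\begin{lemma}\label{lem:blocks}
Let $\omega_n\in\sG_{\tau_n}$, and let $\pi$ have no atom over the boundary of
$[0,1]^d$.
\begin{enumerate}[(i)]
\item If $N_n\to\pi$, then $\Xi_n\to\sR\pi$ over $(0,1)^d$.
\item Suppose that $\Xi_n\to\sR\pi$ and that, for each $\eps>0$, the distances
between points above $\eps$ in a common block are bounded for large $n$. Then
$N_n\to\pi$ over $[0,1]^d$. The second hypothesis follows from the first if the
atoms of $\pi$ have distinct positions.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\eps>0$ different from all scores in the clusters of $\pi$. Since
$\omega_n\in\sG_{\tau_n}$, every point above $\eps$ in the window lies in a
block, at a distance from its boundary that tends to infinity. The view from
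such a point therefore has the same limit in $\sN$ as the block recentred at
that point. Also, the macroscopic diameter of a block tends to zero.

(i) The finitely many blocks with maximum above $\eps$ converge in $\sN_{01}$
after suitable shifts. So their points above $\eps$, and the views from these
points, converge to those prescribed by $\sR\pi$.

(ii) It is enough to argue along the subsequences of Lemma~\ref{lem:groups},
with $W=(0,1)^d$. Each group lies in one block, and different groups lie in
different blocks by hypothesis. The block of a group, recentred at a point of
the group, converges in $\sN$ to a representative of the corresponding cluster.
Its points above any fixed level stay bounded, so it also converges in
$\sN_{01}$. This gives $N_n\to\pi$. If the positions of $\pi$ are distinct, two
points of one block cannot eventually belong to different groups, and the last
claim follows.
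\end{proof}

Let $\sL$ be the set of (laws of) processes $\Pi$ such that
$\Xi_\tau\dto\sR\Pi$ along some sequence $\tau\to\infty$.

\begin{proposition}\label{prop:L}
Every sequence $\tau_n\to\infty$ has a subsequence along which
$\Xi_\tau\dto\sR\Pi$ for some $\Pi\in\sL$. Each $\Pi\in\sL$ is stationary,
$\ex\Pi\le\Leb\otimes\nu$, and $D_c\Pi\in\sL$ for all $c>0$. If all members of
$\sL$ have the same law over $(0,1)^d$, then $\sL$ has just one member, and it
is self-similar.
\end{proposition}
\begin{proof}
By \eqref{eq:campbell} and \cite[Theorem~4.10]{kal17}, the sequence
$\Xi_{\tau_n}$ is relatively compact in distribution. Any limit $\Xi$ is
stationary in $x$, and $\ex\Xi\le\Leb\otimes\Lambda$ by Fatou's lemma. In
particular, its views are a.s.\ simple. By Skorokhod's representation and
Lemma~\ref{lem:groups}, $\Xi=\sR\Pi$. Restricting the bound on $\ex\Xi$ to
$\{\mu\in\sN_{01},A(\mu)=0\}$ gives $\ex\Pi\le\Leb\otimes\nu$.

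The process $\Xi_{\tau/c}$ is obtained from $\Xi_\tau$ by multiplying
macroscopic positions by $c$, scores by $a_\tau/a_{\tau/c}\to c^{d/\alpha}$,
and positions within the views by $r(a_\tau)/r(a_{\tau/c})\to c^{\beta d/\alpha}$.
So $\Xi_{\tau_n}\dto\sR\Pi$ implies $\Xi_{\tau_n/c}\dto\sR D_c\Pi$.

If all members agree over $(0,1)^d$, then applying this to their images under
$D_{1/c}$ shows that they agree over $(0,c)^d$ for every $c$. By stationarity
they agree everywhere. The only member is then invariant under each $D_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(i)]
The first claim is in Proposition~\ref{prop:L}. Let $N_\tau\dto\Pi'$. The
expected number of blocks with maximum above $\eps a_\tau$ in a region is at
most the expected number of scores above $\eps a_\tau$ in it. So $\Pi'$ a.s.\
has no atom over the boundary of the cube. By Lemmas~\ref{lem:cmt}
and~\ref{lem:blocks}(i), $\Xi_\tau\dto\sR\Pi'$ over $(0,1)^d$. All members of
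$\sL$ thus agree with $\Pi'$ there, and Proposition~\ref{prop:L} applies.
\end{proof}

We next identify when a member of $\sL$ is Poisson. Put
\[
v_\Pi(y)=\pr\big(\Pi([0,1]^d\times\{M>y\})=0\big).
\]
Since $\Leb\otimes\Lambda$ does not charge the boundary of
$[0,1]^d\times(y,\infty)\times\sN$, this is the limit of
$\pr(M_\tau\le ya_\tau)$ along the sequence that defines $\Pi$.

\begin{lemma}\label{lem:slab}
\begin{enumerate}[(i)]
\item Under Assumption~\ref{hyp:H} for a given $j$, the restrictions of each
$\Pi\in\sL$ to $\{x_j<z\}$ and $\{x_j>z\}$ are independent for all $z\in\R$.
\item Under Assumption~\ref{hyp:H} for $j=1$, each $\Pi\in\sL$ satisfies
$v_\Pi(y)\ge\exp(-\vartheta y^{-\alpha})$. If equality holds, then $\Pi$ has
the law of $N$ on $[0,1]^d\times\{M>y\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The variables $e^{-(\sR\Pi)(f)}$, with $f\in\sF$ vanishing outside a given
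half of the cube, form a multiplicative class that generates the $\sigma$-field
of $\Pi$ over that half. So the two halves of $(0,1)^d$ are independent for
every member of $\sL$. Applied to $D_{1/c}\Pi$, this gives the same for
$(0,c)^d$. Translate this cube so that its centre is $ze_j$ and let
$c\to\infty$.

(ii) Put $\lambda=\vartheta y^{-\alpha}$ and cut $[0,1]^d$ into $n$ equal slabs
orthogonal to $e_1$. Let $\Pi_i$ be the restriction of $\Pi$ to the $i$th slab
and to $\{M>y\}$, and let $Z_i$ be its total mass. By (i) the $\Pi_i$ are
independent, and by stationarity the $Z_i$ have the same law. With
$p_n=\pr(Z_1>0)$ we have $np_n\le n\ex Z_1\le\lambda$. Hence
\[
v_\Pi(y)=(1-p_n)^n\ge(1-\lambda/n)^n\to e^{-\lambda}.
\]
If $v_\Pi(y)=e^{-\lambda}$, then $np_n\to\lambda$. The total mean $n\ex Z_1$
does not depend on $n$, so it equals $\lambda$. Therefore
$\ex\Pi=\Leb\otimes\nu$ on $[0,1]^d\times\{M>y\}$, and
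$n\ex(Z_1-1)^+=\lambda-np_n\to0$. For measurable $f\ge0$ that vanishes off this
set,
\[
0\le\Pi_i(1-e^{-f})-\big(1-e^{-\Pi_i(f)}\big)\le(Z_i-1)^+ .
\]
So the numbers $q_i=\ex(1-e^{-\Pi_i(f)})\le\lambda/n$ have a sum that tends to
$(\Leb\otimes\nu)(1-e^{-f})$. As $\ex e^{-\Pi(f)}=\prod_i(1-q_i)$ for every
$n$, this is the Laplace functional of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Admissible families exist by \eqref{eq:scale}, so (b) implies (a). Assume (a).
By Theorem~\ref{thm:class}(i), $\Xi_\tau\dto\sR\Pi$ for a stationary
self-similar $\Pi$ that agrees with $N$ over the unit cube, and hence
everywhere. This is (c). The positions of $N$ are a.s.\ distinct, so (c)
implies (b) by Lemmas~\ref{lem:cmt} and~\ref{lem:blocks}(ii).

\emph{(c) and (d) are equivalent.} Clearly (c) gives \eqref{eq:F} and
Assumption~\ref{hyp:H} for all $j$. Under (d), Lemma~\ref{lem:slab}(ii) shows
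that every member of $\sL$ agrees with $N$ over the unit cube. Then (c) follows
from Proposition~\ref{prop:L}.

\emph{(c) implies (e).} By the refined Campbell theorem,
\[
\tau^d\pr(\xi>a_\tau)\,\ex[1/K_\tau(c)\mid\xi>a_\tau]
=\ex\sum_{(x,s,\mu)\in\Xi_\tau}
\frac{\one\{x\in(0,1)^d,\ s>1\}}{\Xi_\tau(B_c(x)\times(1,\infty)\times\sN)} .
\]
The sum is a functional of $\Xi_\tau$ that is a.s.\ continuous at $\sR N$. Its
value there is at least the number of atoms of $N$ in $(0,1)^d\times\{M>1\}$
that have no other atom with $M>1$ within distance $c$. By Fatou's lemma and
the Mecke formula, the lower limit of the left side is at least
$\vartheta\exp(-\vartheta\Leb(B_c))$. Let $c\downarrow0$.

\emph{(e) implies (c).} Let $\Pi\in\sL$. By Lemma~\ref{lem:slab}(i), its
restrictions to the $n^d$ subcubes of side $1/n$ of the unit cube are
independent. Let $p_n$ be the probability that one of these subcubes carries an
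atom with $M>1$. The indicator that a cube contains an exceedance is the sum,
over these exceedances, of the reciprocal of their number. Hence the refined
Campbell theorem gives
\[
n^dp_n\ge\liminf_{\tau\to\infty}\ex\big[1/K_\tau(2\sqrt d/n)\mid\xi>a_\tau\big].
\]
So $v_\Pi(1)=(1-p_n)^{n^d}\le e^{-n^dp_n}$, and letting $n\to\infty$ yields
$v_\Pi(1)\le e^{-\vartheta}$. This applies to $D_n\Pi\in\sL$ as well. For
$y=n^{-d/\alpha}$, independence of the subcubes then gives
\[
v_\Pi(y)=v_{D_n\Pi}(1)^{n^d}\le\exp(-\vartheta y^{-\alpha}).
\]
These levels tend to zero. By Lemma~\ref{lem:slab}(ii), $\Pi$ agrees with $N$
over the unit cube, and (c) follows as before.

From now on $Y\in\sN_{01}$ a.s., so that $\Lambda=\sR\nu$ by
\eqref{eq:unfold}.

\emph{(c) implies (f).} Suppose that (AC) fails for an admissible family and
some $\eps,\delta,c$. Then the probability in (AC) stays bounded away from zero
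along some $u_n\to\infty$, $\tau_n\to\infty$. Write $\tau=\tau_n$. Let $Z_n$
count the points of $X$ in $(0,\tau)^d$ above $\eps a_\tau$ that have a point
above $\delta a_\tau$ at a distance in $[u_nr(\eps a_\tau),cb_\tau)$. Then
$\ex Z_n$ is that probability times $\eps^{-\alpha}+o(1)$.

Apply Lemma~\ref{lem:groups} with $W=(-1,2)^d$ and a level below
$\min(\eps,\delta)$. The positions of $N$ are distinct, so two points at
macroscopic distance $o(1)$ belong to the same group, and groups have bounded
diameter. By Lemma~\ref{lem:cmt}, $Z_n\to0$ in probability. Moreover,
$Z_n\le\Xi_\tau((0,1)^d\times(\eps,\infty)\times\sN)$. This bound converges in
distribution, and its mean converges to the mean of the limit because
$\Lambda=\sR\nu$. It is therefore uniformly integrable, and $\ex Z_n\to0$, a
contradiction.

\emph{(f) implies (e).} If Assumption~\ref{hyp:L} fails, there are
$\tau_n\uparrow\infty$ with $h_{\tau_n}\le n^{-2}$ and
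$\limsup_n\ex[1/K_{\tau_n}(1/n)\mid\xi>a_{\tau_n}]<\vartheta$. Take an
admissible family with $b_{\tau_n}=\tau_n/n$. By (AC) and the definition of
$Y$, the conditional law of $K_{\tau_n}(1/n)$ converges to that of
$Y(\R^d\times(1,\infty))$. Since $\Lambda=\sR\nu$, the reciprocal of this
variable has mean $\nu(M>1)=\vartheta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:AI}]
Let $f\in\sF$ vanish for $x\notin(0,1)^d$, with parameter $u$. The functions
\[
f_{\tau,\bi}(\mu)=\sum_{(t,s)\in\mu}f(\bi b_\tau/\tau,s,\varphi_t\mu)
\]
are allowed in (AI), and
$\Xi_\tau(f)-\sum_{\bi}f_{\tau,\bi}(T_\tau\hat X_{\tau,\bi})\to0$ in $L^1$.
Indeed, the points above $a_\tau/u$ that lie outside the blocks or within
distance $l_\tau+ur(a_\tau)$ of their boundaries have expected number $o(1)$.
Each remaining point contributes an error $O(b_\tau/\tau)$, by the Lipschitz
property. For $f,g$ as in Assumption~\ref{hyp:H} and each $\bi$, one of
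$f_{\tau,\bi}$ and $g_{\tau,\bi}$ vanishes identically. Applying (AI) to $f$,
$g$ and $f+g$ proves the first claim.

Under Assumption~\ref{hyp:H} for all $j$, Lemma~\ref{lem:slab}(i) shows that
$\Pi\in\sL$ has independent restrictions to the cubes of any grid. As
$\ex\Pi\le\Leb\otimes\nu$, approximation extends this to disjoint Borel sets,
and there are no fixed atoms. A marked point process with independent
increments and no fixed atoms is Poisson \cite[Theorem~12.10]{kal02}. Apply
this with the marks $\Pi(\{x\}\times\cdot\,)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:class}(ii)}\label{sec:real}

We superpose three independent processes. The first reproduces $\Pi$. The other
two supply the rest of $\Lambda$ and are invisible in the limit.

\subsubsection*{Preparations}

Let $q(v)=\inf\{u:\pr(\xi>u)\le v^{-\alpha}\}$ for $v>1$. This function is
nondecreasing and regularly varying with index $1$, it maps the
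$\mathrm{Pareto}(\alpha)$ law to that of $\xi$, and
$q(\tau^{d/\alpha})\sim a_\tau$. It suffices to carry out the construction with
Pareto scores and the scaling function $r\circ q$, and then to apply $q$ to
every score. This last step changes none of the limits, since
$q(\tau^{d/\alpha}s)/a_\tau\to s$ locally uniformly and $q$ is monotone. So we
assume that $\xi$ is Pareto and $a_\tau=\tau^{d/\alpha}$. By
\eqref{eq:scale}, $\beta\le\alpha/d$.

Choose $u_k\ge1$ with $u_{k+1}\ge2u_k$ such that $b_\tau/\tau\le k^{-2}$
whenever $a_\tau\ge u_k$. Put $\rho(u)=u^{\alpha/d}/k$ on $[u_k,u_{k+1})$ and
$\rho(u)=1$ for $u<u_1$. Then $\rho$ is regularly varying with index
$\alpha/d$, and
\begin{equation}\label{eq:rho}
r(a_\tau)=o(b_\tau),\qquad b_\tau=o(\rho(a_\tau)),\qquad\rho(a_\tau)=o(\tau).
\end{equation}

Write $\ex\Pi=\Leb\otimes\nu_1$ and $\nu_2=\nu-\nu_1$. By self-similarity, both
measures are homogeneous: $\nu_j(S_y\,\cdot\,)=y^{-\alpha}\nu_j$. Let
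$\Lambda_1=\sR\nu_1$, $\Lambda_2=\sR\nu_2$ and
$\Lambda_3=\Lambda(\,\cdot\,;\mu\notin\sN_{01})$. By \eqref{eq:unfold},
$\Lambda=\Lambda_1+\Lambda_2+\Lambda_3$. Also
$\Lambda_j(s>u)=p_ju^{-\alpha}$, where $p_1+p_2+p_3=1$. We shall build
independent simple stationary processes $X_1,X_2,X_3$, where $X_j$ has
intensity $p_j$ and Pareto scores, such that
\begin{equation}\label{eq:goal}
\ex\,\Xi_\tau(X_j)\to\Leb\otimes\Lambda_j .
\end{equation}
We shall repeatedly use the following fact. An independent stationary process
with Pareto scores and intensity at most one affects a view in
$B_K\times(1/K,\infty)$ with probability $O(h_\tau^d)=o(1)$. In particular,
\eqref{eq:goal} implies that $X'=X_1+X_2+X_3$ satisfies \eqref{eq:Lambda}, and
so has the tail configuration $Y$.

Write every cluster as $[S_yQ]$ with $M(Q)=1$ and $A(Q)=0$, and put
\[
Q^y=\{(r(y)t,ys):(t,s)\in Q,\ ys>1\}.
\]

\subsubsection*{A partition with large cells}

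Let $r_0(u)=u^{-\beta}r(u)$.

\begin{lemma}\label{lem:leaves}
There is a random partition of $\R^d\times(1,\infty)$ into bounded cells, given
by a shift-equivariant function of a marked Poisson process, with these
properties.
\begin{enumerate}[(i)]
\item For each $K>1$, the set $E_u=B_{Ku^{\alpha/d}}\times(u/K,Ku)$ lies in one
cell with probability tending to one as $u\to\infty$.
\item $r_0(v)/r_0(u)\to1$ as $u\to\infty$, uniformly over scores $u,v$ that
occur in a common cell.
\end{enumerate}
\end{lemma}
\begin{proof}
By Karamata's representation, $r_0(u)=c(u)\exp\int_1^ue(v)\,\dx v/v$, where
$c(u)$ has a positive limit and $e$ is bounded and tends to zero. Put
\[
G(u)=\int_1^u\Big(|e(v)|+\frac1{1+\log v}\Big)^{1/2}\frac{\dx v}{v}.
\]
Then $G$ increases continuously to infinity, and $G(Ku)-G(u/K)\to0$. Moreover,
$r_0(v)/r_0(u)\to1$ uniformly over $|G(v)-G(u)|\le1$.

Let $\ell(k)=(1+k)G^{-1}(k)^{\alpha/d}$. Take a Poisson process of triples
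$(z,k,\sigma)\in\R^d\times(0,\infty)^2$ with intensity
$\ell(k)^{-d}\dx z\,\dx k\,\dx\sigma$. Each triple represents the \emph{leaf}
\[
B_{\ell(k)}(z)\times\{y>1:k-1<G(y)\le k\},
\]
which arrives at time $\sigma$. A bounded set is hit by finitely many leaves in
finite time, and a.s.\ every point is covered. Assign each point to the first
leaf that covers it; the points assigned to a leaf form its cell. Property (ii)
is immediate.

A leaf that hits $E_u$ has $G(u/K)<k<G(Ku)+1$, and for such $k$ we have
$\ell(k)/u^{\alpha/d}\to\infty$ uniformly. A leaf covers $E_u$ if
$G(Ku)\le k\le G(u/K)+1$ and $|z|<\ell(k)-Ku^{\alpha/d}$. So the arrival rates
of leaves that hit $E_u$ and of leaves that cover $E_u$ both tend to
$\Leb(B_1)$. With probability tending to one, the first leaf to hit $E_u$
therefore covers it. This proves (i).
\end{proof}

\subsubsection*{The visible part}

Attach to each leaf an independent copy of $\Pi$, translated by its centre $z$.
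From this copy keep the atoms $(x,C)$ for which $(x,M(C))$ lies in the cell of
the leaf. The atoms kept form a stationary process with intensity
$\Leb\otimes\nu_1$ on $\{M>1\}$. For each such atom $(x,[S_yQ])$, take an
independent $V$ that is uniform on $B_1$, and place $Q^y$ with its origin at
$x+\rho(y)V$. The union $X_1$ is a.s.\ simple, and has intensity $p_1$ and
Pareto scores.

Fix one copy $\Pi=\sum_i\delta_{(x_i,[S_{y_i}Q_i])}$, with variables $V_i$. For
each $\tau$, realize $X_1$ by attaching $D_\tau\Pi$ and these $V_i$ to the first
leaf that hits $E_{a_\tau}$. Here $K=K(\tau)$ tends to infinity so slowly that
Lemma~\ref{lem:leaves}(i) still holds. By stationarity and self-similarity of
$\Pi$, this does not change the law of $X_1$. With probability tending to one,
a given $i$ and $(t,s)\in Q_i$ produce the point
\begin{equation}\label{eq:points}
\big(\tau x_i+\rho(a_\tau y_i)V_i+r(a_\tau y_i)t,\ a_\tau y_is\big)\in X_1 .
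\end{equation}
Its macroscopic position tends to $x_i$.

Fix a bounded open box $W$ and $\eps>0$. Let $Z_\tau$ be the number of points
of $X_1$ in $\tau W\times(\eps a_\tau,\infty)$. Let $Z$ be the number of triples
$(i,t,s)$ with $x_i\in W$ and $y_is>\eps$. By \eqref{eq:points} and dominated
convergence, $\ex(Z-Z_\tau)^+\to0$. For large $\tau$ we have
$\ex Z_\tau=\ex Z=p_1\Leb(W)\eps^{-\alpha}$. Hence $Z_\tau\to Z$ in $L^1$. With
probability tending to one, these finitely many points \eqref{eq:points} are
thus the only points of $X_1$ in $\tau W\times(\eps a_\tau,\infty)$.

For points with the same $i$, differences of positions divided by $r(a_\tau)$
converge to those in $S_{y_i}Q_i$. Points with $i\ne j$ are a.s.\ at a distance
of order at least $\rho(a_\tau)$. This is clear if $x_i\ne x_j$, and otherwise
holds because $y_i^{\alpha/d}V_i\ne y_j^{\alpha/d}V_j$. By \eqref{eq:rho}, such
points eventually lie in different blocks and leave each other's views. It
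follows that $\Xi_\tau(X_1)\to\sR\Pi$ in probability. Lemma~\ref{lem:blocks}(ii),
applied a.s.\ along subsequences, gives $N_\tau(X_1)\to\Pi$ in probability.
Finally, $Z_\tau$ is uniformly integrable, which gives \eqref{eq:goal} for
$j=1$.

\subsubsection*{The missing clusters}

Let $n(y)=\lceil(\rho(y)/r(y))^{d/2}\rceil$. Then $n(y)\to\infty$ and
$n(y)(r(y)/\rho(y))^d\to0$. Take a Poisson process of pairs $(x,[S_yQ])$ with
$y>1$ and intensity $\Leb\otimes\nu_2/n(y)$. For each pair, place $n(y)$ copies
of $Q^y$ with origins at $x+\rho(y)V_1,\dots,x+\rho(y)V_{n(y)}$, using
independent variables uniform on $B_1$. The union $X_2$ is simple, and has
intensity $p_2$ and Pareto scores.

By the Mecke formula, a typical point of $X_2$ sees its own copy of $Q^y$, the
other $n(y)-1$ copies, and an independent copy of $X_2$. Substitute
$y=a_\tau y'$. By homogeneity, after multiplication by $\tau^d$ the cluster
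$[S_{y'}Q]$ is governed by $\nu_2$, and the pairs consisting of a cluster and
one of its points above $\eps$ have finite total measure. For a fixed pair, the
view of the point's own copy converges to the corresponding shift of $S_{y'}Q$.
The other copies affect the view in $B_K\times(1/K,\infty)$ with probability
\[
O\big(n(a_\tau y')\,(r(a_\tau)/\rho(a_\tau y'))^d\big)=o(1).
\]
Dominated convergence gives \eqref{eq:goal} for $j=2$.

The same substitution shows that the expected number of points of $X_2$ in
$\tau W\times(\eps a_\tau,\infty)$ at distance at least $\tau$ from their centre
$x$ tends to zero. Any other point of $X_2$ in this set requires a Poisson atom
with $x\in\tau(W+B_1)$ and $y>\eps a_\tau$. The expected number of such atoms
is $O(1/\inf_{y>\eps a_\tau}n(y))=o(1)$. So $\Xi_\tau(X_2)\to0$ in probability.

\subsubsection*{The infinite configurations}

Draw $\mu$ from $\Lambda_3$ restricted to $\{\mu(0)>1\}$, and independently a
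partition as in Lemma~\ref{lem:leaves}. Restrict $\mu$ to the cell containing
$(0,\mu(0))$. Then multiply all positions by $r_0(y)$, where $y$ is the largest
remaining score. This gives a finite configuration $\gamma$ with a point at the
origin. Let $m$ be the resulting measure, which has total mass $p_3$. The
measure $\Lambda_3$ satisfies \eqref{eq:mtp} and the partition is stationary,
so $m$ also satisfies \eqref{eq:mtp}.

Let $X_3$ be the union of the configurations $\varphi_{-x}\gamma$ over a Poisson
process of pairs $(x,\gamma)$ with intensity $\dx x\,m(\dx\gamma)/|\gamma|$,
where $|\gamma|$ is the number of points. It is a.s.\ simple. By the Mecke
formula and \eqref{eq:mtp} for $m$,
\[
\ex\sum_{(t,s)\in X_3,\ t\in[0,1]^d}F(\varphi_tX_3)
=\int\frac1{|\gamma|}\sum_{(t,s)\in\gamma}\ex F(\varphi_t\gamma+X_3)\,m(\dx\gamma)
=\int\ex F(\gamma+X_3)\,m(\dx\gamma)
\]
for $F\ge0$. So $X_3$ has intensity $p_3$ and Pareto scores.

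By homogeneity, $\tau^dm$ on $\{\gamma(0)>\eps a_\tau\}$ is obtained by applying
the above procedure to $S_{a_\tau}\mu$, with $\mu$ drawn from $\Lambda_3$ on
$\{\mu(0)>\eps\}$. Fix such a $\mu$. Since $\beta\le\alpha/d$,
Lemma~\ref{lem:leaves}(i) shows that the restriction keeps, with probability
tending to one, all points that come from $B_K\times(1/K,K)$. By
Lemma~\ref{lem:leaves}(ii), $a_\tau^\beta r_0(y)/r(a_\tau)\to1$. Thus
$T_\tau\gamma\to\mu$ in probability, and \eqref{eq:goal} holds for $j=3$.

The first paragraph of the proof of Proposition~\ref{prop:L} uses only
stationarity, \eqref{eq:scale} and the convergence of intensities, so it
applies to $X_3$. As $\Lambda_3$ does not charge $\sN_{01}$, every limit is
null. Hence $\Xi_\tau(X_3)\to0$ in probability.

\subsubsection*{Conclusion}

The process $X'=X_1+X_2+X_3$ is a.s.\ simple, and has unit intensity, Pareto
scores and the tail configuration $Y$. For all $W$ and $\eps$, with probability
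tending to one, $X_2+X_3$ has no point in $\tau W\times(\eps a_\tau,\infty)$.
The argument given for $X_1$ therefore yields $\Xi_\tau(X')\dto\sR\Pi$ and
$N_\tau(X')\dto\Pi$. Each $X_j$ is a shift-equivariant function of a marked
Poisson process, and these three Poisson processes are independent. The same is
thus true of $X'$, which completes the proof. \qed

\begin{thebibliography}{99}\small

\bibitem{aldous} D.~Aldous. \emph{Probability Approximations via the Poisson
Clumping Heuristic}. Springer, 1989.

\bibitem{BKW} S.~Bai, R.~Kulik and Y.~Wang. A remarkable example on clustering
of extremes for regularly-varying stochastic processes. arXiv:2409.17966.

\bibitem{BMP} B.~Basrak, I.~Molchanov and H.~Planini\'c. Extremal behavior of
stationary marked point processes. arXiv:2210.01474.

\bibitem{BP19} B.~Basrak and H.~Planini\'c. A note on vague convergence of
measures. \emph{Statist. Probab. Lett.}, 153:180--186, 2019.

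\bibitem{BP21} B.~Basrak and H.~Planini\'c. Compound Poisson approximation for
regularly varying fields with application to sequence alignment.
\emph{Bernoulli}, 27:1371--1408, 2021.

\bibitem{BS} B.~Basrak and J.~Segers. Regularly varying multivariate time
series. \emph{Stochastic Process. Appl.}, 119:1055--1080, 2009.

\bibitem{CO} N.~Chenavier and M.~Otto. Compound Poisson process approximation
under $\beta$-mixing and stabilization. arXiv:2310.15009.

\bibitem{Cor} A.~Corveddu. Spectral measure and tail process for multivariate
dynamical extremes. arXiv:2610.16999.

\bibitem{DH} R.~A. Davis and T.~Hsing. Point process and partial sum
convergence for weakly dependent random variables with infinite variance.
\emph{Ann. Probab.}, 23:879--917, 1995.

\bibitem{DHS} C.~Dombry, E.~Hashorva and P.~Soulier. Tail measure and spectral
tail process of regularly varying time series. \emph{Ann. Appl. Probab.},
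28:3884--3921, 2018.

\bibitem{FO} C.~Forster and M.~Oesting. Asymptotic behavior of spatio-temporal
point processes of exceedances. arXiv:2604.11691.

\bibitem{hsing} T.~Hsing. On the characterization of certain point processes.
\emph{Stochastic Process. Appl.}, 26:297--316, 1987.

\bibitem{janssen} A.~Jan{\ss}en. Spectral tail processes and max-stable
approximations of multivariate regularly varying time series.
\emph{Stochastic Process. Appl.}, 129:1993--2009, 2019.

\bibitem{kal02} O.~Kallenberg. \emph{Foundations of Modern Probability}.
Second edition, Springer, 2002.

\bibitem{kal17} O.~Kallenberg. \emph{Random Measures, Theory and Applications}.
Springer, 2017.

\bibitem{KS} R.~Kulik and P.~Soulier. \emph{Heavy-Tailed Time Series}.
Springer, 2020.

\bibitem{LLR} M.~R. Leadbetter, G.~Lindgren and H.~Rootz\'en. \emph{Extremes
and Related Properties of Random Sequences and Processes}. Springer, 1983.

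\bibitem{matheron} G.~Matheron. Sch\'ema bool\'een s\'equentiel de partition
al\'eatoire. Technical report, \'Ecole des Mines de Paris, 1968.

\bibitem{mori} T.~Mori. Limit distributions of two-dimensional point processes
generated by strong-mixing sequences. \emph{Yokohama Math. J.}, 25:155--168,
1977.

\bibitem{MV} C.~Mukherjee and S.~R.~S. Varadhan. Brownian occupation measures,
compactness and large deviations. \emph{Ann. Probab.}, 44:3934--3964, 2016.

\bibitem{OTV} G.~L. O'Brien, P.~J.~J.~F. Torfs and W.~Vervaat. Stationary
self-similar extremal processes. \emph{Probab. Theory Related Fields},
87:97--119, 1990.

\bibitem{plan} H.~Planini\'c. Palm theory for extremes of stationary regularly
varying time series and random fields. \emph{Extremes}, 26:45--82, 2023.

\bibitem{RS} A.~R{\o}nn-Nielsen and M.~Stehr. Extremal clustering and cluster
counting for spatial random fields. arXiv:2201.06623.

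\bibitem{smith} R.~L. Smith. A counterexample concerning the extremal index.
\emph{Adv. in Appl. Probab.}, 20:681--683, 1988.

\end{thebibliography}

\end{document}
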